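\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\bc}{\operatorname{bc}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nr}{\operatorname{Nr}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\ip}{\mathbf{i}}
\newcommand{\rp}{\mathbf{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}

\theoremstyle{plain}
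\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Irreducibility of Tate cohomology]{Irreducibility of Tate cohomology and base change of $l$-modular representations of ${\rm GL}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a cyclic extension of non-Archimedean local fields whose degree is a prime $l$ different from the residue characteristic. Let $\Pi$ be any Galois stable irreducible $\overline{\mathbb F}_l$-representation of $\GL_n(E)$. We prove that both Tate cohomology groups $\hH^i({\rm Gal}(E/F),\Pi)$ are irreducible, and that they are isomorphic to the Frobenius twist of the representation of $\GL_n(F)$ whose base change is $\Pi$. There is no further condition on $l$, $n$ or $\Pi$. For a stable lattice in a generic base change lift of an $l$-adic representation $\pi_F$, we show that the difference of the two Tate cohomology groups recovers the whole mod-$l$ reduction of $\pi_F$.
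\end{abstract}
\maketitle

\section{Introduction}
Let $\sigma$ be an automorphism of prime order $l$ of a reductive group $\mathbf G$ over a non-Archimedean local field $F$ of residue characteristic $p\neq l$. The Tate cohomology groups of a $\sigma$-stable irreducible mod-$l$ representation $\Pi$ of $\mathbf G(F)$ are representations of $\mathbf G^\sigma(F)$. D.~Treumann and A.~Venkatesh conjectured that, up to a Frobenius twist, their constituents are related to $\Pi$ by Langlands functoriality (see \cite[Section 6.3]{TV}). For cyclic base change of $\GL_n$, the question was taken up by N.~Ronchetti \cite{Ron} for cuspidal representations, and by S.~Nadimpalli and S.~Dhar \cite{ND} for generic representations. In this article we compute these Tate cohomology groups completely, for all irreducible representations and all primes $l\neq p$.

We need some notation for the statements. Let $E/F$ be a Galois extension of prime degree $l\ne p$, with group $\Gamma$. The field $F$ may have any characteristic, and either of $l$ and $p$ may be $2$. Put $k=\overline{\mathbb F}_l$. An irreducible $k$-representation $\pi$ of $\GL_n(F)$ has a base change $\bc(\pi)$, obtained by restricting its Zelevinsky--Vign\'eras parameter to the Weil group of $E$ (see Subsection \ref{modbc}). The representations $\bc(\pi)$ are exactly the $\Gamma$-stable irreducible $k$-representations of $\GL_n(E)$, and each of them extends uniquely to $\GL_n(E)\rtimes\Gamma$. We write $\hH^i$ for Tate cohomology of $\Gamma$, and $\pi^{(l)}=\pi\otimes_{k,{\rm Frob}}k$ for the Frobenius twist. Our main result is the following.

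\begin{theorem}\label{main}
For every $n\geq1$ and every irreducible $k$-representation $\pi$ of $\GL_n(F)$, we have
$$\hH^0(\bc(\pi))\simeq\hH^1(\bc(\pi))\simeq\pi^{(l)}.$$
Moreover, $\bc(\pi)$ is the direct sum of a trivial and a free $k[\Gamma]$-module.
\end{theorem}

Let $\pi_F$ be an integral generic $l$-adic representation of $\GL_n(F)$ whose base change $\pi_E$ is generic. Write $r_l$ for the semisimplified reduction mod $l$, and $J_l$ for its generic constituent. A special case of Theorem \ref{main} is
\begin{equation}\label{genericcase}
\hH^0(J_l(\pi_E))\simeq\hH^1(J_l(\pi_E))\simeq J_l(\pi_F)^{(l)}.
\end{equation}
The main theorem of \cite{ND} says that $J_l(\pi_F)^{(l)}$ is the unique generic subquotient of $\hH^0(J_l(\pi_E))$, provided that $F$ is $p$-adic, $l$ and $p$ are odd, and $l$ does not divide $|\GL_{n-1}(\mathbb F_q)|$, where $\mathbb F_q$ is the residue field of $F$. By \eqref{genericcase}, these hypotheses are unnecessary and there is no other subquotient.

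There is also a version for lattices. Let $\cO$ be the ring of integers of a finite extension, of degree $e$, of the maximal unramified extension of $\mathbb Q_l$. We let $\Gamma$ act on $\pi_E$ through its Whittaker model, formed with a $\Gamma$-invariant additive character.

\begin{theorem}\label{lattice}
Let $\pi_F$ and $\pi_E$ be as above, and let $\cL$ be a $\GL_n(E)\rtimes\Gamma$-stable $\cO$-lattice in $\pi_E$, for instance the Whittaker lattice. In the Grothendieck group of finite length $\cO[\GL_n(F)]$-modules, we have
$$[\hH^0(\cL)]-[\hH^1(\cL)]=e\,[r_l(\pi_F)^{(l)}].$$
If every member of the cuspidal support of $\pi_E$ is $\Gamma$-stable, and in particular if $l>n$, then $\hH^1(\cL)=0$.
\end{theorem}

Thus every constituent of $r_l(\pi_F)^{(l)}$, and not only the generic one, occurs in $\hH^0(\cL)$. The hypothesis on $l$ in \cite{ND} forces $l>n$. For $l\leq n$ the group $\hH^1(\cL)$ can be non-zero, even for the Whittaker lattice (Remark \ref{example}), and in general we determine only the difference of the two groups. The irreducibility in Theorem \ref{main} does not extend to all reductive groups, as it fails for ${\rm SL}_2$ (Remark \ref{sl2}).

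Let us recall what was known. When $l$ does not divide $|\GL_n(\mathbb F_q)|$, the computation of $\hH^0$ in \eqref{genericcase} and the vanishing of $\hH^1(\cL)$ are in \cite[Section 8]{ND}. That paper also treats cuspidal representations, and those attached to one segment, under restrictions on $l$. Dhar \cite{Dh} for $n=3$, and Dhar and Nadimpalli \cite{DN1} for all $n$, removed the condition on $|\GL_{n-1}(\mathbb F_q)|$: for odd $l$ and $p$, the paper \cite{DN1} identifies the generic subquotient of $\hH^0$ of the Whittaker lattice. In \cite{DN2, DN3} the same authors prove that Tate cohomology preserves finite length, and \cite{DN2} also studies lattices in base change lifts of cuspidal representations. T.~Feng \cite{Fe1,Fe2} proved, for very general groups, that the constituents of Tate cohomology have the expected semisimple parameter. This does not say which representations with that parameter occur, or how often. Computations for tame cuspidal representations are in \cite{CF}, and for finite groups in \cite{Co}.

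The proof does not use Rankin--Selberg integrals. We measure a representation by the dimensions of its degenerate Whittaker spaces, which commute with Tate cohomology. Fix an inertial class of supercuspidal representations over $E$, and let $V$ be a subquotient of a product of its members. Let $\cN(V)$ be $V$ if the class is $\Gamma$-stable, and the product of the $l$ conjugates of $V$ otherwise. The Whittaker spaces of $\hH^i(\cN(V))$ are no larger than those of $V$, with equality when $V$ is a full product. This forces the functor $V\mapsto\hH^0(\cN(V))$ to be exact and faithful. On supercuspidal representations we identify it by reading Shintani's identity as an identity of Brauer characters; for finite groups, characters are used for a similar purpose in \cite{Ron, DN2, Co}. Next, the affine Hecke algebras attached to corresponding cuspidal representations over $E$ and $F$ have the same parameter in $k$. Therefore the functor is bijective on homomorphisms between products of cuspidal representations. This step is modelled on the method of change of group of A.~M\'inguez and V.~S\'echerre \cite{MS2,MS3}. Every irreducible representation is the image of such a homomorphism, and irreducibility follows.

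Sections \ref{prelim} and \ref{llc} collect the facts that we use on representations of $\GL_n$ and on base change. Section \ref{tate} contains generalities on Tate cohomology. Exactness is proved in Section \ref{exact}, Theorem \ref{main} in Section \ref{irred}, and Theorem \ref{lattice} in Section \ref{lattices}.

\section{Preliminaries}\label{prelim}
\subsection{}
Let $K$ be $E$ or $F$. We denote by $\varpi_K$ a uniformizer, by $v_K$ the valuation, and by $q_K$ the cardinality of the residue field. Put $G_n(K)=\GL_n(K)$ and $\nu=|\det|_K$. Let $N_n$ be the group of unipotent upper triangular matrices. For a composition $\lambda$ of $n$, let $M_\lambda$ be the standard Levi subgroup, and let $\ip_\lambda$ and $\rp_\lambda$ be the normalized parabolic induction and Jacquet functors. We write $V_1\times\cdots\times V_s$ for $\ip_\lambda(V_1\otimes\cdots\otimes V_s)$. A fixed isomorphism $\mathbb C\simeq\overline{\mathbb Q}_l$ provides the square roots of $q_K$. A representation of $G_n(K)$ is said to have degree $n$.

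Representations are smooth, with coefficients in $k$ unless they are called $l$-adic. Cuspidal representations are irreducible by convention. Let $\Lambda$ be the ring of integers of the maximal unramified extension of $\mathbb Q_l$, let $\cO\supseteq\Lambda$ be as in the introduction, and let $\fp$ be its maximal ideal. An $\cO$-lattice in an $l$-adic representation $V$ of finite length is a stable $\cO$-submodule $\cL$ such that $\cL\otimes_\cO\overline{\mathbb Q}_l=V$ and $\cL^U$ is finitely generated for each compact open subgroup $U$. An integral representation has an $\cO$-lattice when $\cO$ is large enough. Our general reference is \cite{V1}; for the geometric lemma see also \cite{BZ}.

\subsection{Degenerate Whittaker spaces}
Fix a non-trivial character $\psi_F:F\to\Lambda^\times$ and put $\psi_E=\psi_F\circ{\rm Tr}_{E/F}$. The restriction of $\psi_E$ to $F$ is $\psi_F^l$, which is non-trivial. Define a character of $N_n(K)$ by $\theta_\lambda(u)=\psi_E(\sum u_{j,j+1})$, the sum being over those $j$ for which $j$ and $j+1$ lie in the same block of $\lambda$. For a representation $Y$ of $M_\lambda(K)$, let $\Wh(Y)$ be the space of $\theta_\lambda$-coinvariants under $N_n(K)\cap M_\lambda(K)$. For a representation $V$ of $G_n(K)$, put
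$$\Wh_\lambda(V)=V_{N_n(K),\theta_\lambda}=\Wh(\rp_\lambda V),\qquad w_\lambda(V)=\dim\Wh_\lambda(V).$$
These functors are exact, also on smooth modules over $\cO$. The numbers $w_\lambda$ do not depend on the additive character, and so they are unchanged by Frobenius twist. We use the following consequences of the theory of derivatives (\cite{BZ}, \cite[III.1]{V1}).
\begin{enumerate}
\item[(W1)] If $V\neq0$, then $\Wh_\lambda(V)\neq0$ for some $\lambda$. By d\'evissage, this also holds for smooth $\cO[G_n(K)]$-modules killed by $l$.
\item[(W2)] If $Y$ is irreducible, then $\dim\Wh(Y)\leq1$. We call $Y$ generic if equality holds. Cuspidal representations are generic.
\item[(W3)] $\Wh(V_1\times V_2)\simeq\Wh(V_1)\otimes\Wh(V_2)$.
\end{enumerate}
In particular, $V$ is cuspidal if and only if $w_{(n)}(V)=1$ and all other $w_\lambda(V)$ vanish. If $\sigma_1,\dots,\sigma_r$ are cuspidal of degree $m$, the geometric lemma gives
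\begin{equation}\label{multinomial}
w_\lambda(\sigma_1\times\cdots\times\sigma_r)=\frac{r!}{\prod_j(\lambda_j/m)!}
\end{equation}
when $m$ divides every $\lambda_j$, and zero otherwise.

\subsection{Cuspidal and supercuspidal supports}
An irreducible representation has a unique cuspidal support and a unique supercuspidal support \cite[Th\'eor\`emes 2.1 and 8.16]{MS1}. Its cuspidal support is $\sigma_1+\cdots+\sigma_r$ if and only if it embeds in the product of the $\sigma_j$ in some order, and also if and only if it is a quotient of their product in some order. By (W3), there is exactly one generic irreducible representation $\St(\mathfrak s)$ with a given supercuspidal support $\mathfrak s$. The inertial class of a cuspidal representation is the set of its unramified twists.

\begin{theorem}[{\cite[Th\'eor\`eme 4.18]{MS2}, \cite[Th\'eor\`eme 8.19]{MS1}; see \cite[\S1.2]{MS3}}]\label{product}
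Let $\Omega_1,\dots,\Omega_s$ be distinct inertial classes of cuspidal representations. If $\pi_j$ is irreducible with cuspidal support in $\Omega_j$, then $\pi_1\times\cdots\times\pi_s$ is irreducible. Every irreducible representation is of this form. The same statements hold with ``supercuspidal'' in place of ``cuspidal''.
\end{theorem}

We also use the block decomposition \cite{V2,SS}: a representation of $M_\lambda(K)$ is canonically the direct sum of components indexed by the inertial classes of supercuspidal supports.

\subsection{Multisegments}
A segment is a pair $[\rho,r]$, with $\rho$ supercuspidal and $r\geq1$. Its $j$-th member is $\rho\nu^{j-1}$, for $1\le j\le r$. To it is attached an irreducible subrepresentation $Z([\rho,r])$ of $\rho\times\rho\nu\times\cdots\times\rho\nu^{r-1}$, whose Jacquet module for the corresponding Levi subgroup is $\rho\otimes\rho\nu\otimes\cdots\otimes\rho\nu^{r-1}$. For a multisegment $\fm=\Delta_1+\cdots+\Delta_s$, put $I(\fm)=Z(\Delta_1)\times\cdots\times Z(\Delta_s)$, in any order. Let $\fm^{(j)}$ be the multiset of the $j$-th members of the segments of $\fm$, and let $\mu_\fm$ be the partition whose $j$-th part is the total degree of $\fm^{(j)}$.

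\begin{theorem}[{\cite[Section V]{V2}, \cite[Section 9]{MS1}}]\label{classification}
We have $w_\lambda(I(\fm))=0$ if $\lambda$ is lexicographically larger than $\mu_\fm$. The only generic constituent of $\rp_{\mu_\fm}I(\fm)$ is $\bigotimes_j\St(\fm^{(j)})$, and it occurs once. Let $Z(\fm)$ be the unique irreducible subquotient of $I(\fm)$ with $w_{\mu_\fm}\neq0$. Then $\fm\mapsto Z(\fm)$ is a bijection from multisegments to irreducible representations.
\end{theorem}

Since $\mu_{\fm+\fm'}=\mu_\fm+\mu_{\fm'}$, the geometric lemma shows that $Z(\fm+\fm')$ is a subquotient of $Z(\fm)\times Z(\fm')$. So the two are isomorphic if no inertial class meets both $\fm$ and $\fm'$.

The \emph{generic part} of a virtual representation of $M_\lambda(K)$ is obtained by discarding its non-generic irreducible terms.

\begin{lemma}\label{detect}
A virtual representation $x$ of $G_n(K)$ is determined by the generic parts of the $\rp_\lambda x$.
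\end{lemma}
\begin{proof}
Let $x=\sum c_\fm Z(\fm)\neq0$, and let $\lambda$ be the largest $\mu_\fm$ with $c_\fm\neq0$. The generic part of $\rp_\lambda x$ is $\sum_{\mu_\fm=\lambda}c_\fm\bigotimes_j\St(\fm^{(j)})$. The multiplicity of $[\rho,r]$ in $\fm$ is that of $\rho\nu^{r-1}$ in $\fm^{(r)}$ minus that of $\rho\nu^r$ in $\fm^{(r+1)}$. Hence the terms of this sum are distinct, and the sum is non-zero.
\end{proof}

\subsection{Affine Hecke algebras}
Let $\sigma$ be a cuspidal representation of $G_m(K)$, and let $t(\sigma)$ be the number of unramified characters $\chi$ of $K^\times$ with $\sigma\chi\simeq\sigma$. Let $\Sigma$ be the representation compactly induced from a maximal simple type of $\sigma$. We recall the following from \cite[Sections 3 and 4]{MS2} (see also \cite[\S\S1.3--1.4]{MS3}). There is an integer $f=f(\sigma)$, equal to $t(\sigma)$ times a power of $l$, such that $\End(\Sigma)=k[X^{\pm1}]$ with
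$$\Sigma/(X-\chi(\varpi_K)^f)\Sigma\simeq\sigma\chi$$
for all unramified $\chi$. The product $Q$ of $r$ copies of $\Sigma$ is quasi-projective, and $\Hom(Q,-)$ is exact on subquotients of sums of copies of $Q$. The algebra $\End(Q)$ is the affine Hecke algebra $\mathcal H(r,q_K^f)$ of $\GL_r$ over $k$, and the endomorphism $X$ of the $j$-th factor induces the Bernstein generator $X_j$.

For an $r$-tuple $\chi=(\chi_j)$ of unramified characters, put $P(\sigma,\chi)=\sigma\chi_1\times\cdots\times\sigma\chi_r$. For a character $\chi$ of $F^\times$, put $\chi_E=\chi\circ{\rm N}_{E/F}$, and similarly for tuples. Since $x\mapsto x^l$ is bijective on $k^\times$, the map $\chi\mapsto\chi_E$ is a bijection on unramified characters.

\begin{lemma}\label{hecke}
Let $\sigma$ and $\tau$ be cuspidal representations over $E$ and $F$ respectively, of any degrees, with $t(\sigma)=t(\tau)$. For all $r$-tuples $\chi,\chi'$ of unramified characters of $F^\times$, we have
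$$\dim\Hom(P(\sigma,\chi'_E),P(\sigma,\chi_E))=\dim\Hom(P(\tau,\chi'),P(\tau,\chi))<\infty.$$
\end{lemma}
\begin{proof}
Let $Q$, $f$ and $\mathcal H=\End(Q)$ be attached to $\tau$, and put $x_j=\chi_j(\varpi_F)^f$ and $x'_j=\chi'_j(\varpi_F)^f$. Then $P(\tau,\chi)=Q/\sum_j(X_j-x_j)Q$, and so
$$\Hom(Q,P(\tau,\chi))=\mathcal H\big/\textstyle\sum_j(X_j-x_j)\mathcal H.$$
This space has dimension $r!$, and $\Hom(P(\tau,\chi'),P(\tau,\chi))$ is the subspace killed on the right by all $X_j-x_j'$. Its dimension depends only on the elements $q_F^f,x_j,x_j'$ of $k$, and it does not change when an automorphism of $k$ is applied to all of them. The same description holds over $E$, with $f$ replaced by the product of $f(\sigma)$ and the residue degree of $E/F$. The ratio of these two exponents is a power of $l$. So the two families of elements differ by a power of the Frobenius automorphism.
\end{proof}

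\section{Local Langlands Correspondence and Base Change}\label{llc}
Fix a generator $\gamma$ of $\Gamma$. For a representation $V$ of $M_\lambda(E)$, let ${}^\gamma V$ be the same space with $g$ acting through $\gamma^{-1}(g)$. We call $V$ \emph{stable} if ${}^\gamma V\simeq V$. An \emph{equivariant} representation is a representation of $M_\lambda(E)\rtimes\Gamma$. By Schur's lemma, a stable irreducible $k$-representation has exactly one equivariant structure, because every element of $k^\times$ has a unique $l$-th root.

\subsection{The $l$-adic base change}
The base change $\pi_E$ of an irreducible $l$-adic representation $\pi_F$ of $G_n(F)$ is the representation whose Weil--Deligne parameter is the restriction of that of $\pi_F$. It is stable, and it is generic if $\pi_F$ is essentially tempered. (For an arbitrary generic $\pi_F$ this can fail, which is why we assumed it in the introduction.) An equivariant $l$-adic representation $Y$ is called \emph{normalised} if $\Wh(Y)$ is a line on which $\Gamma$ acts trivially. A generic $\pi_E$ is always given its normalised structure, which is the action $W\mapsto W\circ\gamma^{-1}$ on the Whittaker model.

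If $\pi_F$ is tempered, the twisted character of $\pi_E$ is locally constant on the elements with regular semisimple norm, and its value at such an element is the value of the character $\ch_{\pi_F}$ at the norm. This is Shintani's identity (\cite[Chapter 1, Theorem 6.2]{AC} and \cite[Lemma VII.2.6]{HT}; \cite{HL} in positive characteristic). In particular, let $g\in G_n(F)$ be such that $g^l$ is regular semisimple. Then
\begin{equation}\label{shintani}
\tr(g\gamma\mid\pi_E^U)=\ch_{\pi_F}(g^l)
\end{equation}
for every small enough compact open subgroup $U$ of $G_n(E)$ normalised by $g$ and $\Gamma$.

\subsection{The mod-$l$ base change}\label{modbc}
Vign\'eras \cite[Th\'eor\`eme 1.6]{V3} constructed a bijection between supercuspidal $k$-representations of $G_n(K)$ and irreducible $n$-dimensional $k$-representations of the Weil group $\mathcal W_K$. It is compatible with twists. If $\tilde\pi$ is an integral irreducible $l$-adic representation, then the supercuspidal support of each constituent of $r_l(\tilde\pi)$ corresponds to the semisimplified reduction of the parameter of $\tilde\pi$.

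The index of $\mathcal W_E$ in $\mathcal W_F$ is the characteristic of $k$. By Clifford theory, an irreducible $k$-representation of $\mathcal W_F$ restricts to the multiplicity free sum of a $\Gamma$-orbit of irreducible representations of $\mathcal W_E$, and each orbit arises exactly once. We obtain a bijection $\rho_F\mapsto O(\rho_F)$ from supercuspidal representations over $F$ to $\Gamma$-orbits of supercuspidal representations over $E$, with $O(\rho_F\chi)=O(\rho_F)\chi_E$. Define
$$\bc\Big(Z\big(\textstyle\sum_j[\rho_j,r_j]\big)\Big)=Z\Big(\sum_j\sum_{\rho\in O(\rho_j)}[\rho,r_j]\Big).$$
A stable multisegment is a sum of orbits of segments. Hence $\bc$ is a bijection from the irreducible representations of $G_n(F)$ onto the stable irreducible representations of $G_n(E)$. It preserves genericity, since $Z(\fm)$ is generic exactly when all segments of $\fm$ have length one. Comparing supercuspidal supports, we see that
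\begin{equation}\label{bcJ}
\bc(J_l(\tilde\pi))=J_l(\tilde\Pi)
\end{equation}
whenever $\tilde\pi$ and $\tilde\Pi$ are integral and generic, and the semisimple parameter of $\tilde\Pi$ is the restriction of that of $\tilde\pi$.

\begin{lemma}\label{inertial}
Distinct conjugates of a supercuspidal representation $\rho$ of $G_m(E)$ lie in distinct inertial classes.
\end{lemma}
\begin{proof}
We may suppose that ${}^\gamma\rho\simeq\rho\chi$ with $\chi$ unramified. Then $\rho\chi^l\simeq\rho$. The unramified characters fixing $\rho$ form a finite subgroup of $k^\times$, and such a subgroup contains the $l$-th root of each of its elements. Hence ${}^\gamma\rho\simeq\rho$.
\end{proof}

\section{Tate Cohomology}\label{tate}
\subsection{}
Put $\Nr=1+\gamma+\cdots+\gamma^{l-1}$. For an $\cO[\Gamma]$-module $V$, we have
$$\hH^0(V)=V^\Gamma/\Nr V,\qquad\hH^1(V)=\ker(\Nr)/(\gamma-1)V.$$
Both groups are killed by $l$. They vanish if $V$ is a direct sum of submodules which $\Gamma$ permutes freely. A map of the form $\sum_i\gamma^i\phi\gamma^{-i}$ induces zero on them.

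We call a $k[\Gamma]$-module a \emph{permutation module} if it is the direct sum of a trivial module and a free module. For any $k[\Gamma]$-module $V$, the identity induces a natural map
$$\iota:\hH^0(V)\longrightarrow\hH^1(V).$$
The module $V$ is a direct sum of Jordan blocks of size at most $l$. For blocks of size $1$ or $l$ the map $\iota$ is bijective, and for the others it is the zero map between two lines. So $V$ is a permutation module if and only if $\iota$ is bijective.

\begin{lemma}\label{trace}
Let $X$ be an $\cO[\Gamma]$-module which is free of finite rank over $\cO$. If $\hH^1(X)=0$ and $X/\fp X$ is a permutation module, then $\tr(\gamma\mid X)=\dim\hH^0(X/\fp X)$.
\end{lemma}
\begin{proof}
Lift a basis of the free part of $X/\fp X$. This gives a map $\cO[\Gamma]^b\to X$ which is injective modulo $\fp$. Its cokernel $X'$ is $\cO$-free of rank $\dim\hH^0(X/\fp X)$, the action on $X'/\fp X'$ is trivial, and $\hH^1(X')=0$. Thus $(\gamma-1)X'=\ker(\Nr)$ is a saturated submodule of $X'$ contained in $\fp X'$. It is therefore zero, and the lemma follows.
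\end{proof}

\subsection{Jacquet functors and parabolic induction}
The next lemma rests on the usual orbit count behind the Brauer homomorphism (compare \cite{TV} and \cite[Section 6.2]{ND}). The injectivity of the map is proved in \cite{DN2}.

\begin{lemma}\label{jacquet}
Let $U$ be a subgroup of $G_n(E)$ which is an increasing union of $\Gamma$-stable open pro-$p$ subgroups $U_j$, and let $\theta:U\to\Lambda^\times$ be a $\Gamma$-invariant smooth character. For any smooth $\cO[U\rtimes\Gamma]$-module $V$, the natural map
$$\hH^i(V)_{U^\Gamma,\theta}\longrightarrow\hH^i(V_{U,\theta})$$
is an isomorphism.
\end{lemma}
\begin{proof}
Let $e_j$ be the projector of $V$ onto its $(U_j,\theta)$-isotypic part. It commutes with $\Gamma$. We claim that it induces on $\hH^i(V)$ the projector $e_j'$ onto the $(U_j^\Gamma,\theta)$-isotypic part. Let $v$ represent a class, and choose an open normal $\Gamma$-stable subgroup $U'\subseteq U_j\cap\ker\theta$ which fixes $v$. Put $A=U_j/U'$. On $V^{U'}$ we have $e_j=|A|^{-1}\sum_{u\in A}\theta(u)^{-1}u$. The free $\Gamma$-orbits in $A$ contribute zero in Tate cohomology. Moreover $|A|\equiv|A^\Gamma|$ mod $l$, and $A^\Gamma$ is the image of $U_j^\Gamma$ because $l\neq p$. This proves the claim, and so $\hH^i(e_jV)=e_j'\hH^i(V)$. Finally $V_{U,\theta}=\varinjlim e_jV$, with transition maps $e_{j+1}$, and Tate cohomology commutes with direct limits.
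\end{proof}

For an equivariant $k$-representation $V$, define $T^i(V)$ by $T^i(V)^{(l)}=\hH^i(V)$. The restriction of $|\cdot|_E^{1/2}$ to $F^\times$ is the $l$-th power of $|\cdot|_F^{1/2}$. So Lemma \ref{jacquet} gives
\begin{equation}\label{commute}
\rp_\lambda T^i(V)\simeq T^i(\rp_\lambda V),\qquad\Wh_\lambda\hH^i(V)\simeq\hH^i(\Wh_\lambda V).
\end{equation}
By (W1), it follows that $V$ is a permutation module if and only if all $\Wh_\lambda V$ are. Note also that $T^i(V\chi_E)\simeq T^i(V)\chi$ for every character $\chi$ of $F^\times$.

\begin{lemma}\label{induction}
If the equivariant representations $V_1,\dots,V_s$ are permutation modules, then so is their product, and
$$T^i(V_1\times\cdots\times V_s)\simeq T^0(V_1)\times\cdots\times T^0(V_s).$$
\end{lemma}
\begin{proof}
The $\Gamma$-fixed points of a flag variety over $E$ are its $F$-points. By \cite[Proposition 3.3]{TV}, restriction of functions to $G_n(F)$ gives $T^i(\ip_\lambda Y)\simeq\ip_\lambda T^i(Y)$ for every equivariant $Y$, compatibly with $\iota$. A tensor product with a free factor is free. Hence $Y=\bigotimes V_j$ is a permutation module, and $T^0(Y)=\bigotimes T^0(V_j)$.
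\end{proof}

\section{Exactness of Tate Cohomology}\label{exact}
Fix an inertial class $S$ of supercuspidal representations of $G_m(E)$. Let $d\in\{1,l\}$ be the number of conjugates of any member of $S$. Let $\cP$ be the category of all subquotients of products $\rho_1\times\cdots\times\rho_r$ with $\rho_j\in S$, with all homomorphisms between objects of the same degree. It is closed under products. For $V$ in $\cP$, put
$$\cN(V)=V\ \text{ if }d=1,\qquad\cN(V)=V\times{}^\gamma V\times\cdots\times{}^{\gamma^{l-1}}V\ \text{ if }d=l.$$

\begin{proposition}\label{D}
The representations $\cN(V)$ have equivariant structures, functorial in $V$, such that $D(V)=T^0(\cN(V))$ has the following properties.
\begin{enumerate}
\item $D$ is additive and exact. On homomorphisms it is semilinear for an automorphism of $k$.
\item $w_{d\mu}(D(V))=w_\mu(V)$, and $w_\lambda(D(V))=0$ if $\lambda$ is not of the form $d\mu$.
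\item $\cN(V)$ is a permutation module.
\item $D(L_1\times\cdots\times L_s)\simeq D(L_1)\times\cdots\times D(L_s)$ for irreducible $L_1,\dots,L_s$ in $\cP$.
\end{enumerate}
In particular, $D$ is faithful and it takes cuspidal representations to cuspidal representations.
\end{proposition}

The last sentence follows from (1), (2) and (W1). The rest of this section proves (1)--(4).

\subsection{The case $d=1$}
Each $\rho\in S$ is equivariant, and $\Gamma$ acts trivially on the line $\Wh(\rho)$. By \eqref{commute}, $\rho$ is a permutation module and $T^0(\rho)$ is cuspidal. Give $P=\rho_1\times\cdots\times\rho_r$ the induced structure. By \eqref{commute}, Lemma \ref{induction} and \eqref{multinomial}, we have
$$\dim\hH^0(\Wh_\lambda P)=w_\lambda(T^0(P))=\dim\Wh_\lambda P.$$
Hence $\Gamma$ acts trivially on every $\Wh_\lambda P$. If $V\subseteq P$ is a $G_n(E)$-subrepresentation, then $\Wh_\lambda(\gamma V)=\Wh_\lambda(V)$ inside $\Wh_\lambda P$. By (W1), applied to $(V+\gamma V)/V$, the subspace $V$ is $\Gamma$-stable.

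So every object of $\cP$ has an equivariant structure which is trivial on all the $\Wh_\lambda$. If $\phi$ is a $G_n(E)$-homomorphism between two such equivariant representations, then $\gamma\phi\gamma^{-1}-\phi$ is a $G_n(E)$-homomorphism which vanishes on all the $\Wh_\lambda$, and so it is zero. Thus the structure is unique and functorial. Now \eqref{commute} reads $\Wh_\lambda\hH^i(V)=\Wh_\lambda V$, which gives (1), (2) and (3). With its induced structure, $L_1\times\cdots\times L_s$ is an equivariant subquotient of some $P$. So this is the structure just defined, and (4) follows from Lemma \ref{induction}.

\subsection{Endomorphisms of parabolic induction}
When $d=l$, the action of $\gamma$ involves intertwining operators. The next lemma allows us to avoid explicit formulas for them.

\begin{lemma}\label{natural}
Let $\cA$ be a full subcategory of the finite length representations of $M_\lambda(E)$ which is closed under extensions. Every natural endomorphism $\phi$ of the restriction of $\ip_\lambda$ to $\cA$ has the form $\ip_\lambda(z)$, where $z$ is a natural endomorphism of the identity functor of $\cA$.
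\end{lemma}
\begin{proof}
Let $\lambda=(\lambda_1,\dots,\lambda_s)$, and let $B=k[[t_1,\dots,t_s]]$, with maximal ideal $\mathfrak b$. For $X$ in $\cA$, let $X_B$ be $X\otimes_kB$ twisted by the character $(g_j)\mapsto\prod_j(1+t_j)^{v_E(\det g_j)}$. The quotients $X_B/\mathfrak b^aX_B$ lie in $\cA$. By naturality, the values of $\phi$ on them are $B$-linear and compatible. The invariants of an open pro-$p$ subgroup in $\ip_\lambda X_B$ form a finite free $B$-module. So we may pass to the limit, and we get a $B[G_n(E)]$-endomorphism of $\ip_\lambda X_B$ lifting $\phi_X$. Let $\phi':\rp_\lambda\ip_\lambda X_B\to X_B$ be its adjoint.

By the geometric lemma, the kernel of the evaluation map $\rp_\lambda\ip_\lambda X_B\to X_B$ has a filtration indexed by the non-diagonal matrices $(a_{jh})$ of non-negative integers whose row sums and column sums are both $\lambda$. Let $z_h$ be the central element of $M_\lambda(E)$ which is $\varpi_E$ in the $h$-th block and $1$ elsewhere. On the piece $(a_{jh})$, it is killed by a split polynomial with roots in $k^\times\prod_j(1+t_j)^{a_{jh}}$. On $X_B$, it is killed by a split polynomial with roots in $k^\times(1+t_h)^{\lambda_h}$. For some $h$ these two sets are disjoint, and then the resultant is a non-zero element of $B$ which kills every $B[M_\lambda(E)]$-homomorphism from the piece to $X_B$. As $X_B$ is torsion free, there is no such non-zero homomorphism.

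Hence $\phi'$ factors through the evaluation map. Reducing modulo $\mathfrak b$, we get $\phi_X=\ip_\lambda(z_X)$ for an endomorphism $z_X$ of $X$. It is natural in $X$ because $\ip_\lambda$ is faithful.
\end{proof}

\subsection{The equivariant structure when $d=l$}
By Lemma \ref{inertial}, the inertial classes $S_i={}^{\gamma^i}S$, for $i\in\mathbb Z/l$, are distinct. Let $\mu=(\mu_j)$ be a composition of $n$. The group $M_\mu(E)^l$ is a product of factors $G_{\mu_j}(E)$ indexed by pairs $(i,j)$, and we call $i$ the \emph{colour} of the factor. Let $\cA_\mu$ be the category of finite length representations of $M_\mu(E)^l$ whose constituents have supercuspidal support in $S_i$ on each factor of colour $i$. Let $\cE_\mu$ be the parabolic induction from $\cA_\mu$ to representations of $M_{l\mu}(E)$ which places the factors $(0,j),\dots,(l-1,j)$, in this order, in $G_{l\mu_j}(E)$. Put $\cE=\cE_{(n)}$. We also write $\ip_\mu$ and $\rp_\mu$ for the functors between $\cA_\mu$ and $\cA_{(n)}$.

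\begin{lemma}\label{colours}
\begin{enumerate}
\item $\cE_\mu$ is fully faithful and preserves irreducibility.
\item On $\cA_\mu$, the parabolic induction of two factors of different colours is naturally isomorphic to their induction in the opposite order.
\item For $X$ in $\cA_{(n)}$, the representation $\rp_\lambda\cE X$ is the direct sum of components indexed by matrices $(a_{ij})$, where $a_{ij}$ is the degree contributed by $S_i$ to the supercuspidal support in the $j$-th block. A component with $a_{ij}$ independent of $i$ occurs only if $\lambda=l\mu$ for some $\mu$, and then it is isomorphic to $\cE_\mu(\rp_\mu X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
When the inducing factors have distinct colours, the pieces of the geometric lemma have no inertial supercuspidal support in common. By the block decomposition, the filtration splits canonically. This gives (3). It also shows that the component in $\cA_\mu$ of the Jacquet module of $\cE_\mu X$ is $X$. Together with Frobenius reciprocity and Theorem \ref{product}, this gives (1). In (2), the representation $X$ with the two factors exchanged is a natural direct summand of a Jacquet module of the first induced representation. The projection onto it is adjoint to a natural map between the two inductions, which is non-zero if $X\neq0$. For irreducible $X$ both inductions are irreducible, so the map is an isomorphism. By exactness it is an isomorphism for all $X$.
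\end{proof}

We call the component singled out in (3) \emph{balanced}. Let $c$ be the autoequivalence of $\cA_\mu$ given by transport along the automorphism $(g_i)_i\mapsto(\gamma(g_{i-1}))_i$ of $M_\mu(E)^l$. Then ${}^\gamma(\cE_\mu X)$ is the induction of $cX$ with the colours in the order $1,\dots,l-1,0$. Using Lemma \ref{colours}(2) repeatedly, we choose natural isomorphisms
$$\alpha:\cE(\ip_\mu X)\longrightarrow\ip_{l\mu}(\cE_\mu X),\qquad\beta_\mu:{}^\gamma(\cE_\mu X)\longrightarrow\cE_\mu(cX),$$
with $\alpha$ the identity when $\mu=(n)$. The two natural isomorphisms $\alpha\circ\beta_{(n)}$ and $\ip_{l\mu}(\beta_\mu)\circ{}^\gamma\alpha$ go from ${}^\gamma(\cE\ip_\mu X)$ to $\ip_{l\mu}\cE_\mu(cX)$. The functor $\ip_{l\mu}\cE_\mu$ is a parabolic induction, so by Lemma \ref{natural} they differ by a natural automorphism of $cX$. We absorb this automorphism into $\beta_\mu$, keeping $\beta_{(n)}$ fixed. Thus
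\begin{equation}\label{square}
\alpha\circ\beta_{(n)}=\ip_{l\mu}(\beta_\mu)\circ{}^\gamma\alpha\qquad\text{for all }\mu.
\end{equation}

Let $Y_0,\dots,Y_{l-1}$ be finite length representations of $M_\mu(E)$ with supercuspidal support in $S$. Put
$$\langle Y_0,\dots,Y_{l-1}\rangle=\cE_\mu(Y_0\otimes{}^\gamma Y_1\otimes\cdots\otimes{}^{\gamma^{l-1}}Y_{l-1}),\qquad\cN(Y)=\langle Y,\dots,Y\rangle.$$
For $\mu=(n)$ this agrees with the earlier definition of $\cN$. The map $\beta_\mu$ and the cyclic permutation of tensor factors give isomorphisms
\begin{equation}\label{shift}
{}^\gamma\langle Y_0,\dots,Y_{l-1}\rangle\longrightarrow\langle Y_{l-1},Y_0,\dots,Y_{l-2}\rangle,
\end{equation}
natural in each variable. In particular we get a linear automorphism $a_Y$ of $\cN(Y)$, natural in $Y$, with $a_Y\circ g=\gamma(g)\circ a_Y$ for $g\in M_{l\mu}(E)$. By \eqref{square},
\begin{equation}\label{ai}
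\alpha:\cN(\ip_\mu Y)\xrightarrow{\ \sim\ }\ip_{l\mu}\cN(Y)\quad\text{carries $a_{\ip_\mu Y}$ to the operator induced by $a_Y$.}
\end{equation}

Call $Y$ \emph{good} if $a_Y^l$ is a scalar. In this case we divide $a_Y$ by the unique $l$-th root of that scalar, and obtain an equivariant structure on $\cN(Y)$. An irreducible $Y$ is good, since $\cN(Y)$ is irreducible. By \eqref{ai}, if $Y$ is good then so is $\ip_\mu Y$. By naturality, subquotients of a good representation are good with the same scalar. Hence all objects of $\cP$ are good. Two of them with a non-zero homomorphism between them have a common non-zero subquotient, and so the same scalar. Thus the equivariant structure is functorial. Taking $Y=L_1\otimes\cdots\otimes L_s$ irreducible in \eqref{ai}, and using the uniqueness of the equivariant structure on $\cN(Y)$, we get an equivariant isomorphism
\begin{equation}\label{Nproduct}
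\cN(L_1\times\cdots\times L_s)\simeq\cN(L_1)\times\cdots\times\cN(L_s).
\end{equation}

\subsection{Proof of Proposition \ref{D} when $d=l$}
A finite increasing filtration $(Y_j)$ of $Y$, with graded pieces $L_j$, gives a filtration of $\cN(Y)$ by the subspaces $\sum_{j_0+\cdots+j_{l-1}\leq x}\langle Y_{j_0},\dots,Y_{j_{l-1}}\rangle$. By \eqref{shift} it is stable under $a_Y$. The associated graded representation is
\begin{equation}\label{graded}
\bigoplus_{j_0,\dots,j_{l-1}}\langle L_{j_0},\dots,L_{j_{l-1}}\rangle,
\end{equation}
and $a_Y$ permutes the summands by shifting the indices cyclically. The summands other than the $\cN(L_j)$ are permuted freely.

\begin{lemma}\label{bound}
Let $V$ be in $\cP$. Then $w_{l\mu}(T^i\cN(V))\leq w_\mu(V)$, and $w_\lambda(T^i\cN(V))=0$ if $\lambda$ is not of the form $l\mu$.
\end{lemma}
\begin{proof}
The group $\Gamma$ shifts the colours, so it permutes the unbalanced components of $\rp_\lambda\cN(V)$ freely. By \eqref{commute} and Lemma \ref{colours}(3), we need only consider the balanced component for $\lambda=l\mu$.

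Put $Y=\rp_\mu V$. The unit $V\to\ip_\mu Y$ and \eqref{ai} give a map $\cN(V)\to\ip_{l\mu}\cN(Y)$. Its adjoint $u:\rp_{l\mu}\cN(V)\to\cN(Y)$ carries the operator induced by $a_V$ to $a_Y$. Write $V^\otimes=\bigotimes_i{}^{\gamma^i}V$, and similarly for $Y$. For $X$ in $\cA_\mu$, composition with $u$ is the chain of bijections
\begin{align*}
\Hom(\cN(Y),\cE_\mu X)&=\Hom(Y^\otimes,X)=\Hom(V^\otimes,\ip_\mu X)\\
&=\Hom(\cN(V),\ip_{l\mu}\cE_\mu X)=\Hom(\rp_{l\mu}\cN(V),\cE_\mu X),
\end{align*}
where we have used Lemma \ref{colours}(1), the isomorphism $\alpha$, and adjunction. Only the balanced component contributes to the last space, and this component lies in the essential image of $\cE_\mu$. By Yoneda's lemma, $u$ identifies it with $\cN(Y)$. Under this identification, $\gamma$ acts by a multiple of $a_Y$.

Now apply \eqref{graded} to a composition series of $Y$. We get
$$\dim\hH^i(\Wh\cN(Y))\leq\sum_j\dim\Wh\cN(L_j).$$
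By (W2) and (W3), the right hand side is the number of generic $L_j$, which is $w_\mu(V)$.
\end{proof}

Let $\rho\in S$. The space $\Wh\cN(\rho)$ is a line, and by Lemma \ref{bound} the other $\Wh_\lambda\cN(\rho)$ have no Tate cohomology. So $\cN(\rho)$ is a permutation module, and $D(\rho)$ is cuspidal of degree $lm$. By \eqref{Nproduct}, Lemma \ref{induction} and \eqref{multinomial}, every product $V$ of members of $S$ satisfies the following condition:
\begin{equation}\label{star}
\cN(V)\text{ is a permutation module, and }w_{l\mu}(T^i\cN(V))=w_\mu(V)\text{ for all $\mu$ and $i$.}
\end{equation}
Let $0\to V'\to V\to V''\to0$ be exact in $\cP$, and suppose that $V$ satisfies \eqref{star}. The filtration of $\cN(V)$ attached to $V'\subseteq V$ starts with $\cN(V')$ and ends with $\cN(V'')$, and the graded pieces in between have no Tate cohomology. Hence
$$T^i\cN(V')\longrightarrow T^i\cN(V)\longrightarrow T^i\cN(V'')$$
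is exact in the middle. With Lemma \ref{bound}, this gives
$$w_\mu(V)\leq w_{l\mu}(T^i\cN(V'))+w_{l\mu}(T^i\cN(V''))\leq w_\mu(V')+w_\mu(V'')=w_\mu(V).$$
So equality holds throughout, and by (W1) the sequence is short exact. It follows that $\iota$ is injective for $\cN(V')$ and surjective for $\cN(V'')$. In both cases its source and target have the same $w_\lambda$, so it is bijective. Thus $V'$ and $V''$ satisfy \eqref{star}. We conclude that \eqref{star} holds for every object of $\cP$, and that $D$ is exact. This proves (2) and (3), and (4) follows from \eqref{Nproduct} and Lemma \ref{induction}.

Finally, let $\phi,\phi':V\to V'$ be homomorphisms. The map $\cN(\phi+\phi')-\cN(\phi)-\cN(\phi')$ is the sum of the maps $\langle\phi_0,\dots,\phi_{l-1}\rangle$ over the non-constant sequences in $\{\phi,\phi'\}$. Conjugation by $\gamma$ shifts these sequences freely, so the sum induces zero on Tate cohomology. Also $\cN(x\phi)=x^l\cN(\phi)$ for $x\in k$. This proves (1).\qed

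\section{Tate Cohomology of Irreducible Representations}\label{irred}
We keep the notation of Section \ref{exact}. For $\rho\in S$, let $\rho_F$ be the supercuspidal representation of $G_{dm}(F)$ with $\rho\in O(\rho_F)$.

\subsection{The supercuspidal case}
We use two standard facts about a cuspidal representation $\tau$ of $G_n(F)$. First, it is the reduction of an integral $l$-adic cuspidal representation \cite[III.5.10]{V1}. If $\varpi_F$ acts trivially on $\tau$, we may arrange by an unramified twist that it acts trivially on the lift. Secondly, there are an open subgroup $J$ which contains the centre and is compact modulo the centre, an open normal pro-$p$ subgroup $H$ of $J$, and a $J$-invariant character $\vartheta$ of $H$, with the following property: the $\vartheta$-isotypic subspace $\tau^\vartheta$ is an irreducible representation of $J$, and its compact induction is $\tau$. Here $\vartheta$ is a maximal simple character; see \cite[Th\'eor\`eme 3.11]{MS2} and \cite[Section 5]{MS1}.

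\begin{proposition}\label{supercuspidal}
We have $D(\rho)\simeq\rho_F$ for every $\rho\in S$.
\end{proposition}
\begin{proof}
Put $n=dm$ and $\tau=D(\rho)$, which is cuspidal. After an unramified twist, $\varpi_F$ acts trivially on $\rho_F$. Let $\tilde\rho_F$ be an $l$-adic lift with the same property. Its central character has finite order, so it is tempered. Its base change $\tilde\rho_E$ is generic and integral, and $\varpi_F$ acts trivially on it. Choose a $G_n(E)\rtimes\Gamma$-stable $\cO$-lattice $\cL$ in $\tilde\rho_E$. All constituents of $\cL/\fp\cL$ have supercuspidal support $O(\rho_F)$. The only irreducible representation with this support is $\cN(\rho)$, and it is generic. Hence $\cL/\fp\cL\simeq\cN(\rho)$.

We claim that $\hH^1(\cL)=0$. For $\lambda\neq(n)$, the Tate cohomology of $\Wh_\lambda(\cL/\fp\cL)$ vanishes. So a generator of $\fp$ acts bijectively on $\hH^1(\Wh_\lambda\cL)$, and this group is zero because it is killed by $l$. The module $\Wh_{(n)}\cL$ is torsion free with trivial action of $\Gamma$, so its $\hH^1$ is zero too. The claim follows from Lemma \ref{jacquet} and (W1).

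Let $(J,H,\vartheta)$ be attached to $\rho_F$, and let $\tilde\tau$ be a lift of $\tau$ on which $\varpi_F$ acts trivially. Call an element of $J$ \emph{$l$-regular} if its image in the profinite group $J/\varpi_F^{\mathbb Z}$ has pro-order prime to $l$. Let $x\in J$ be $l$-regular and regular semisimple, and choose an $l$-regular $g\in J$ with $g^l\in x\varpi_F^{\mathbb Z}$. Since $J$ is compact modulo the centre, $G_n(E)$ has arbitrarily small open pro-$p$ subgroups $U$ normalised by $J$ and $\Gamma$. The element $g$ acts on $\cL^U$ with finite order prime to $l$, so $\cL^U$ is the direct sum of its eigenspaces $X_\zeta$. Each $X_\zeta$ is a direct summand of the $\cO[\Gamma]$-module $\cL$, and Lemma \ref{trace} applies to it. Therefore
$$\tr(g\gamma\mid\tilde\rho_E^{\,U})=\sum_\zeta\zeta\,\dim\hH^0(X_\zeta/\fp X_\zeta).$$
The right hand side is the value at $g$ of the Brauer character of $\hH^0(\cN(\rho)^U)$. By Lemma \ref{jacquet}, this space is $(\tau^{(l)})^{U^\Gamma}$. So the right hand side is also the value at $g^l$ of the Brauer character of $\tau^{U^\Gamma}$, that is, $\tr(x\mid\tilde\tau^{U^\Gamma})$. Taking $U$ small and using \eqref{shintani}, we obtain
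$$\ch_{\tilde\rho_F}(x)=\ch_{\tilde\tau}(x).$$

Put $H_0=\ker\vartheta$, an open normal pro-$p$ subgroup of $J$. If $y\in J$ is $l$-regular, so is every element of $yH_0$. Characters of $G_n(F)$ are locally integrable (by Harish-Chandra, and by \cite{Le} in positive characteristic). Integrating the last identity over $yH_0$, we find that $y$ has the same trace on $\tilde\rho_F^{H_0}$ and on $\tilde\tau^{H_0}$. Thus the representations $\rho_F^{H_0}$ and $\tau^{H_0}$ of the finite group $J/\varpi_F^{\mathbb Z}H_0$ have the same Brauer character, and hence the same composition factors. Taking $\vartheta$-isotypic parts gives $\tau^\vartheta\simeq\rho_F^\vartheta$. By Frobenius reciprocity there is a non-zero map $\rho_F\to\tau$, and it is an isomorphism.
\end{proof}

\begin{corollary}\label{cuspidal}
The functor $D$ is injective on isomorphism classes of cuspidal representations in $\cP$. For such a representation $\sigma$ and an unramified character $\chi$, we have $D(\sigma\chi_E)\simeq D(\sigma)\chi$. Consequently $t(D(\sigma))=t(\sigma)$, and $D$ takes distinct inertial classes to distinct inertial classes.
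\end{corollary}
\begin{proof}
Write $\sigma=\St(\rho_1+\cdots+\rho_r)$. By Propositions \ref{D} and \ref{supercuspidal}, $D(\sigma)$ is a cuspidal subquotient of $\rho_{1,F}\times\cdots\times\rho_{r,F}$. The map $\rho\mapsto\rho_F$ is injective on $S$ by Lemma \ref{inertial}, so the supercuspidal support of $D(\sigma)$ determines $\sigma$. The statement on twists holds because $\cN(\sigma\chi_E)\simeq\cN(\sigma)\chi_E$.
\end{proof}

\subsection{The general case}
\begin{theorem}\label{irreducible}
If $L$ is an irreducible representation in $\cP$, then $D(L)$ is irreducible.
\end{theorem}
\begin{proof}
Suppose first that the cuspidal support of $L$ lies in the inertial class of one cuspidal representation $\sigma$, and put $\tau=D(\sigma)$. Embed $L$ in a product $P=P(\sigma,\chi_E)$. Then $D(L)$ is a non-zero subrepresentation of $D(P)\simeq P(\tau,\chi)$. Let $\pi$ be an irreducible subrepresentation of $D(L)$. Its cuspidal support is $\sum_j\tau\chi_j$, so it is a quotient of $P(\tau,\chi')$ for a permutation $\chi'$ of $\chi$. Put $P'=P(\sigma,\chi'_E)$. Then $\pi$ is the image of a homomorphism $D(P')\to D(P)$.

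By Proposition \ref{D}, the map
$$D:\Hom(P',P)\longrightarrow\Hom(D(P'),D(P))$$
is injective, and semilinear for an automorphism of $k$. By Corollary \ref{cuspidal} and Lemma \ref{hecke}, the two spaces have the same finite dimension. So the map is bijective. As $D$ is exact, we get $\pi=D(L')$, where $L'\subseteq P$ is the image of a homomorphism $P'\to P$. Now $D((L+L')/L)=0$, and so $L'\subseteq L$. Since $L'\neq0$, we have $L'=L$, and $D(L)=\pi$ is irreducible. Its cuspidal support lies in the inertial class of $\tau$.

In general, write $L=L_1\times\cdots\times L_s$ as in Theorem \ref{product}, according to the inertial classes in its cuspidal support. Then $D(L)\simeq D(L_1)\times\cdots\times D(L_s)$. This is irreducible by the first part, Corollary \ref{cuspidal} and Theorem \ref{product}.
\end{proof}

For a multisegment $\fm=\sum[\rho_j,r_j]$ with $\rho_j\in S$, put $\fm_F=\sum[\rho_{j,F},r_j]$. Note that $\mu_{\fm_F}=d\mu_\fm$.

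\begin{proposition}\label{zelevinsky}
We have $D(Z(\fm))\simeq Z(\fm_F)$.
\end{proposition}
\begin{proof}
By Theorem \ref{irreducible}, $D(Z(\fm))=Z(\fn)$ for some $\fn$. By Theorem \ref{classification}, $\mu_\fn$ is the largest $\lambda$ with $w_\lambda(Z(\fn))\neq0$. So $\mu_\fn=d\mu_\fm$ by Proposition \ref{D}(2).

Suppose that $\fm=[\rho,r]$. Then $Z(\fn)$ embeds in $\rho_F\times\cdots\times\rho_F\nu^{r-1}$, and $\mu_\fn=(dm,\dots,dm)$. All members of the segments of $\fn$ have degree $dm$, so $\fn$ is a single segment of length $r$. By Frobenius reciprocity its first member is $\rho_F$. This proves the proposition for segments.

In general, it follows that $D(I(\fm))\simeq I(\fm_F)$. Hence $D(Z(\fm))$ is an irreducible subquotient of $I(\fm_F)$ with $w_{\mu_{\fm_F}}\neq0$, which is the definition of $Z(\fm_F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\pi=Z(\fn_1)\times\cdots\times Z(\fn_s)$, where the $\fn_j$ are supported in distinct inertial classes of supercuspidal representations. For each $j$ there are an inertial class over $E$, and a multisegment $\fm_j$ supported in it, such that $\fn_j=(\fm_j)_F$. These inertial classes are pairwise non-conjugate. By the definition of $\bc$, Lemma \ref{inertial} and Theorem \ref{product},
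$$\bc(\pi)\simeq\cN(Z(\fm_1))\times\cdots\times\cN(Z(\fm_s)).$$
The isomorphism is equivariant, since the equivariant structure on $\bc(\pi)$ is unique. Each factor is a permutation module by Proposition \ref{D}(3). By Lemma \ref{induction} and Proposition \ref{zelevinsky}, $\bc(\pi)$ is a permutation module and $T^i(\bc(\pi))\simeq Z(\fn_1)\times\cdots\times Z(\fn_s)=\pi$ for $i=0,1$.
\end{proof}

The isomorphisms \eqref{genericcase} follow from Theorem \ref{main} and \eqref{bcJ}. For generic representations the theorem takes a concrete form. We write $\mathbb W(\cdot,\cdot)$ for Whittaker models.

\begin{corollary}
Let $\pi$ be a generic irreducible representation of $G_n(F)$. Restriction of functions to $G_n(F)$ maps $\mathbb W(\bc(\pi),\psi_E)^\Gamma$ onto $\mathbb W(\pi^{(l)},\psi_F^l)$, and its kernel is the image of $\Nr$.
\end{corollary}
\begin{proof}
Restriction kills the image of $\Nr$, so it defines a $G_n(F)$-homomorphism from $\hH^0(\bc(\pi))\simeq\pi^{(l)}$ to ${\rm Ind}_{N_n(F)}^{G_n(F)}\theta_{(n)}$. By Lemma \ref{jacquet}, evaluation at $1$ is non-zero on $\hH^0(\bc(\pi))$. Hence the homomorphism is injective, and its image is the Whittaker model.
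\end{proof}

\begin{remark}\label{sl2}
Let $l=2$ and let $E/F$ be unramified. The generic constituent of the representation $1\times1$ of $G_2(K)$ is cuspidal, with Kirillov model $C_c^\infty(K^\times)$. Its restriction to ${\rm SL}_2(K)$ has four irreducible components (see \cite{HV}), namely the spaces $C_c^\infty(aK^{\times2})$. Over $E$ all four are $\Gamma$-stable, and $\hH^i(C_c^\infty(aE^{\times2}))=C_c^\infty(aE^{\times2}\cap F^\times)$. The units of $F$ are squares in $E$. So two of these Tate cohomology groups are zero, and the other two have length two as representations of ${\rm SL}_2(F)$.
\end{remark}

\section{Tate Cohomology of Whittaker Lattices}\label{lattices}
In this section, $l$-adic representations are integral and of finite length. We use that $\rp_\lambda$ and $\Wh$ take lattices to lattices (\cite[Proposition 1.4]{Da} and \cite[Theorem III.2]{V4}). In particular, $\rp_\lambda$ commutes with $r_l$. The map $\bc$ and Theorem \ref{main} extend to $M_\lambda$, factor by factor. We call an equivariant representation \emph{induced} if it is induced from $M_\lambda(E)$ to $M_\lambda(E)\rtimes\Gamma$.

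\subsection{Herbrand quotients}
Let $\cM$ be an equivariant $\cO$-lattice in an equivariant $l$-adic representation $X$ of $M_\lambda(E)$. The group $\hH^i(\cM)$ embeds in $\hH^i(\cM/l\cM)$. The equivariant module $\cM/l\cM$ has finite length, and each of its simple subquotients is either induced or irreducible under $M_\lambda(E)$. By Theorem \ref{main}, $\hH^i(\cM)$ has finite length, and its constituents have the form $\pi^{(l)}$ with $\bc(\pi)$ a constituent of $r_l(X)$. Define a virtual representation $h(\cM)$ of $M_\lambda(F)$, with rational coefficients, by
$$e\cdot h(\cM)^{(l)}=[\hH^0(\cM)]-[\hH^1(\cM)].$$
It does not change when $\cO$ is enlarged. It is additive in short exact sequences of lattices, by the exact hexagon of Tate cohomology. It commutes with Jacquet functors, by Lemma \ref{jacquet}.

\begin{lemma}\label{herbrand}
The generic part $g(X)$ of $h(\cM)$ depends only on $X$, and is additive in $X$. It is zero if $X$ is induced. If $X$ is normalised, with generic constituent $X_0$, then $g(X)=\bc^{-1}(J_l(X_0))$.
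\end{lemma}
\begin{proof}
Suppose first that all $M_\lambda(E)$-constituents of $X$ are conjugates of one irreducible representation $X_0$. Then at most one generic irreducible representation can occur in $\hH^0(\cM)$ and $\hH^1(\cM)$, namely the Frobenius twist of $\bc^{-1}(J_l(X_0))$, when $X_0$ is generic and $J_l(X_0)$ is stable. By Lemma \ref{jacquet}, its multiplicity in $\hH^i(\cM)$ is the length of $\hH^i(\Wh\cM)$. The difference of these two lengths is the additive Herbrand quotient of the lattice $\Wh\cM$, and it depends only on the $\Gamma$-representation $\Wh X$. It is $0$ if $\Wh X$ is free, and $e$ if $\Wh X$ is a trivial line. In general, enlarge $\cO$ and filter $\cM$ by an equivariant composition series of $X$. The assertions follow by additivity, since an induced representation has a filtration whose pieces are induced from irreducible representations.
\end{proof}

\subsection{Jacquet modules of a base change}
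The isomorphisms in (W3) and in the geometric lemma are given by integrals over unipotent groups and by permutation matrices, so they commute with $\Gamma$. In particular, a product of normalised representations is normalised. Recall that for an essentially square integrable $l$-adic representation $\delta$, the Jacquet module $\rp_\lambda\delta$ is either zero or a tensor product $\delta_1\otimes\cdots\otimes\delta_s$ of such representations, obtained by cutting the segment of $\delta$ into consecutive pieces \cite[Proposition 9.5]{Ze}.

\begin{lemma}\label{discrete}
Let $\delta$ be an essentially square integrable $l$-adic representation of $G_n(F)$. If $\rp_\lambda\delta=0$, then $\rp_\lambda\delta_E$ is induced. If $\rp_\lambda\delta=\bigotimes_j\delta_j$, then $\rp_\lambda\delta_E$ is the direct sum of the normalised representation $\bigotimes_j\delta_{j,E}$ and an induced representation. The induced terms are zero if the members of the cuspidal support of $\delta_E$ are stable.
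\end{lemma}
\begin{proof}
Let $\sigma,\sigma\nu,\dots,\sigma\nu^{r-1}$ be the cuspidal support of $\delta$. Either $\sigma_E$ is cuspidal and $\delta_E$ is essentially square integrable, or $\sigma_E$ is the product of $l$ distinct conjugate cuspidal representations and $\delta_E$ is the product of the $l$ corresponding essentially square integrable representations. In the second case no two of the conjugates differ by a power of $\nu$, as one sees from central characters. So in both cases the cuspidal support of $\delta_E$ is multiplicity free. By the geometric lemma, the constituents of $\rp_\lambda\delta_E$ have distinct cuspidal supports in $M_\lambda(E)$. Hence $\rp_\lambda\delta_E$ is their direct sum, and $\Gamma$ permutes them. A constituent is stable exactly when all the conjugate segments are cut in the same way. Such a constituent exists only if $\rp_\lambda\delta\ne0$, and then it is $\bigotimes_j\delta_{j,E}$. In the first case there is no other constituent.

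It remains to see that $\Gamma$ acts on this constituent by the normalised structure. The representation $\delta_E$ is the generic equivariant subquotient of the normalised representation $P=\sigma_E\times\cdots\times\sigma_E\nu^{r-1}$. As the cuspidal support is multiplicity free, the part of $\rp_\lambda P$ with the cuspidal support of $\bigotimes_j\delta_{j,E}$ is a single piece of the geometric lemma. This piece is a tensor product of products of representations $\sigma_E\nu^a$. It is normalised, and hence so is its generic subquotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
Write $\pi_F$ as a product of essentially square integrable representations. Since $\pi_E$ is generic, it is the product of their base changes, and both sides are normalised. The geometric lemma gives $[\rp_\lambda\pi_F]=\sum_x[X_x]$, where each $X_x$ is a tensor product of products of essentially square integrable representations. Let $X_{x,E}$ be the normalised representation obtained by replacing each of these by its base change. By the geometric lemma and Lemma \ref{discrete},
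\begin{equation}\label{jacquetbc}
[\rp_\lambda\pi_E]=\sum_x[X_{x,E}]+(\text{induced representations})
\end{equation}
in the equivariant Grothendieck group. By Lemma \ref{herbrand} and \eqref{bcJ}, $g(X_{x,E})$ is the generic part of $r_l(X_x)$. Therefore $\rp_\lambda h(\cL)=h(\rp_\lambda\cL)$ and $\rp_\lambda r_l(\pi_F)$ have the same generic part for all $\lambda$. By Lemma \ref{detect}, we get $h(\cL)=r_l(\pi_F)$, which is the first assertion.

The cuspidal support of $\pi_E$ is $\Gamma$-stable and has at most $n$ members, so each member is stable if $l>n$. When each member is stable, there are no induced terms in \eqref{jacquetbc}. Then $\gamma$ acts unipotently, and hence trivially, on every $\Wh_\lambda\pi_E$. So $\Wh_\lambda\cL$ is torsion free with trivial action, and $\hH^1(\Wh_\lambda\cL)=0$. By Lemma \ref{jacquet} and (W1), we get $\hH^1(\cL)=0$.
\end{proof}

\begin{remark}\label{example}
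The vanishing of $\hH^1(\cL)$ can fail when $l=n$. Let $l=n=2$. Choose a character $\eta$ of $E^\times/F^\times$ of order two. By Hilbert's Theorem 90, $\eta={}^\gamma\chi/\chi$ for an $l$-adic character $\chi$ of $E^\times$ of finite order. Then $\pi_E=\chi\times{}^\gamma\chi$ is the base change of a cuspidal representation. Its Kirillov model consists of the locally constant functions on $E^\times$ with bounded support which are equal to $\nu^{1/2}\chi\cdot(a+b\eta)$ near $0$, for some constants $a,b$. The Whittaker lattice $\cL$ consists of the $\cO$-valued functions in this model (see \cite{MM}). Its Jacquet module is the lattice of germs at $0$ with $a+b$ and $a-b$ in $\cO$, and $\gamma$ exchanges $a$ and $b$. This lattice is the direct sum of a trivial module and a sign module of rank one. Its $\hH^1$ is $\cO/2\cO$, and so $\hH^1(\cL)\neq0$ by Lemma \ref{jacquet}.
\end{remark}

\end{document}
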